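\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\check R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Elliptic $B_n^{(1)}$ and $A_{2n}^{(2)}$ reflection $K$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-diagonal solutions of the boundary Yang-Baxter equation for the elliptic face models of types $B_n^{(1)}$ and $A_{2n}^{(2)}$, for every $n$. The general solutions have no vanishing entry and are sums of an elliptic Cauchy matrix and a diagonal matrix. Apart from gauge parameters, they contain one boundary parameter for $B_n^{(1)}$ and two for $A_{2n}^{(2)}$. A second family is supported on the main and secondary diagonals. The two non-diagonal families of vertex $K$-matrices found by Lima-Santos are degenerations of these. The formulas and proofs also cover the $C_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$ face models.
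\end{abstract}

\noindent Keywords: Reflection equation; K-matrix; elliptic face models

\section{Introduction}

An integrable boundary for a solvable lattice model is specified by a solution of the reflection equation \cite{Ch,Sk},
\begin{equation}\label{RE}
\R(u-v)K(u)\R(u+v)K(v)=K(v)\R(u+v)K(u)\R(u-v).
\end{equation}
For a vertex model, $\R=RP$ with $P$ the permutation, and $K$ acts on the second tensor factor. For a face model, $\R$ changes the middle height of a two-step path and $K$ changes its last height.

Lima-Santos \cite{LS} studied (\ref{RE}) for Jimbo's trigonometric $R$-matrices \cite{Ji} of types $B_n^{(1)}$ and $A_{2n}^{(2)}$. He found two general solutions with $n+1$ parameters for each model, and also solutions supported on the two diagonals. The remaining classical series are treated in \cite{MLS}. Trigonometric $K$-matrices have since been related to coideal subalgebras of quantum affine algebras, which has produced many further families \cite{BB,RV,AV}.

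These vertex models are limits of the elliptic face models of Jimbo, Miwa and Okado \cite{JMO} and of Kuniba \cite{Ku}, whose boundaries are much less understood. Batchelor, Fridkin, Kuniba and Zhou \cite{BFKZ} obtained diagonal solutions in all ranks. Non-diagonal elliptic solutions are known in rank one \cite{FHS,BP,AY,St}, and in type $A^{(1)}$, where a vertex-face correspondence is available. We know of no explicit non-diagonal solution for the $B_n^{(1)}$ or $A_{2n}^{(2)}$ face models of general rank.

Here we lift both non-diagonal families of \cite{LS} to the elliptic models. The lifts depend on the nome and on $n$ heights. For $A_{2n}^{(2)}$ each lift also has one more boundary parameter than its vertex limit. As a by-product, the general vertex solutions are obtained in closed form, with a proof valid for all $n$.

The proofs use cancellation of poles in the spectral parameter, as in \cite{JMO,BFKZ}. Boundary unitarity, boundary crossing and the factorized pole at half the crossing parameter are ideas of Ghoshal and Zamolodchikov \cite{GZ}. Cauchy matrices with four constants attached to the half periods occur in Chalykh's Lax matrix for the van Diejen system \cite{Cha}. The function $\Psi$ below is an elliptic analogue of a generating function used for Brauer algebras \cite{Na}.

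Section 2 sets up the face weights and a criterion for (\ref{RE}). Sections 3 and 4 contain the general and the reduced solutions, Section 5 their vertex limit, and Section 6 the conclusion. The appendices prove an inversion formula and the bulk Yang-Baxter equation.

\section{$B_n^{(1)}$ and $A_{2n}^{(2)}$ face reflection equations}

\subsection{Notation}

Let $\operatorname{Im}\tau>0$ and $\Lambda=\mathbb Z+\tau\mathbb Z$. The Jacobi functions $\theta_1,\theta_2,\theta_3,\theta_4$ vanish at the respective points of
\[
\Omega=\{0,\tfrac12,\tfrac{1+\tau}2,\tfrac\tau2\}.
\]
For $\omega\in\Omega$, define $l=l(\omega)\in\{0,1\}$ by $2\omega\in\mathbb Z+l\tau$. Write $\theta=\theta_1$, normalized by $\theta'(0)=1$, and put
\[
\chi=\frac{\theta'}\theta,\qquad \varphi(x,u)=\frac{\theta(x+u)}{\theta(x)\theta(u)}.
\]

A function has \emph{multiplier} $\ell$ if it is $1$-periodic and $z\to z+\tau$ multiplies it by $e^{2\pi i\ell}$. Fourier expansion shows that an entire function with multiplier $\ell$ vanishes if $\ell\notin\Lambda$ and is constant if $\ell=0$.

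As a function of $x$, $\varphi(x,u)$ has multiplier $-u$ and equals $1/x+\chi(u)+O(x)$. We use the standard identities
\begin{gather}
\varphi(x,u)=\varphi(u,x)=-\varphi(-x,-u),\qquad
\varphi(x,u)\varphi(x,-u)=\wp(x)-\wp(u),\nonumber\\
\varphi(x,s)\varphi(y,t)=\varphi(x+y,s)\varphi(y,t-s)+\varphi(x+y,t)\varphi(x,s-t).\label{fay}
\end{gather}
All parameters are generic in the proofs. The resulting identities extend by continuity wherever their terms are finite.

\subsection{The face weights}

Fix $c\in\mathbb C$ and a row of the following table, with $n\ge2$ for $D_n^{(1)}$ and $n\geq1$ otherwise. The crossing parameter $\lambda$ matters only modulo $1$.
\[
\begin{array}{c|cccc}
&\delta&\vartheta&m&\lambda\\\hline
B_n^{(1)}&1&\theta_1\theta_3\theta_4&1&\frac12-(2n-1)c\\
A_{2n}^{(2)}&1&\theta_1&2&-(2n+1)c\\
C_n^{(1)}&0&1&2&-(2n+2)c\\
D_n^{(1)}&0&\theta_1\theta_2\theta_3\theta_4&0&-(2n-2)c\\
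A_{2n-1}^{(2)}&0&\theta_3\theta_4&1&\frac12-2nc
\end{array}
\]

Heights are points $a\in\mathbb C^n$. The steps are $\mu=\pm1,\dots,\pm n$, together with $\mu=0$ if $\delta=1$. The step $\pm i$ changes $a_i$ by $\pm2c$, and the step $0$ changes nothing. We write $a+\mu$ for the new height. With $a_{-i}=-a_i$, the \emph{content} of a step is
\[
x_\mu=x_\mu(a)=a_\mu+c\quad(\mu\ne0),\qquad x_0=0 .
\]
Reversing a step reverses the sign of its content.

Choose $\xi_1,\dots,\xi_m\in\mathbb C$. Put $P_a(z)=\prod_i\theta(z-a_i)\theta(z+a_i)$ and
\begin{equation}\label{Gamma}
\Gamma_a(z)=\frac{\vartheta(z-c)\prod_{k=1}^m\theta(z+\xi_k)\theta(z-\xi_k)}{\theta(z)^\delta\,\theta(2z-c)}\,
\frac{P_a(z)}{P_a(z-c)} .
\end{equation}
This function has multiplier $\lambda$ and vanishes at every $c-x_\mu$. Its poles are simple and lie at the points $x_\mu$ and $z_\omega=c/2+\omega$. Set
\[
g_\mu(a)=g(a,a+\mu)=\operatorname{Res}_{x_\mu}\Gamma_a,\qquad
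\hat g_\mu=g(a+\mu,a),\qquad
r_\omega=\operatorname{Res}_{z_\omega}\Gamma_a .
\]
The $r_\omega$ do not depend on $a$, because $P_a$ is even and its quasi-periodicity factors do not depend on $a$.

The elliptic function
\[
S(w)=\frac{\theta(2c-w)\theta(w+c)}{\theta(2c)\theta(w)\theta(w-c)}
\]
has residue $-1$ at $w=0$ and residue $1$ at $w=c$. It satisfies $S(w)S(-w)=\varrho(w)$, where $\varrho(w)=\wp(2c)-\wp(w)$. Definition (\ref{Gamma}) gives
\[
\Gamma_{a+\mu}(z)S(z-x_\mu)=\Gamma_a(z)S(z+x_\mu).
\]
Taking residues at $z=x_\kappa$ and $z=-x_\mu$, we get
\begin{align}
g_\kappa(a+\mu)S(x_\kappa-x_\mu)&=g_\kappa(a)S(x_\kappa+x_\mu)&&(\kappa\ne\pm\mu),\label{key1}\\
\Gamma_a(-x_\mu)&=-S(-2x_\mu)\hat g_\mu&&(\mu\ne0).\label{key2}
\end{align}

We also need
\begin{equation}\label{Psi}
\Psi_a(z)=-S(-2z)\frac{\Gamma_a(z)}{\Gamma_a(-z)}
=(-1)^{\delta+1}\frac{\theta(2z+2c)\,\vartheta(z-c)\,P_a(z+c)}{\theta(2c)\theta(2z)\,\vartheta(-z-c)\,P_a(z-c)} .
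\end{equation}
It has multiplier $2\lambda$ and vanishes at $-x_\nu$ for $\nu\ne0$. By the second expression, its poles are simple and lie at the $x_\nu$ and in $\Omega$. The first expression and (\ref{key2}) give the residues:
\begin{equation}\label{resPsi}
G_\nu:=g_\nu/\hat g_\nu\ \text{ at }x_\nu,\qquad -\tfrac12e^{2\pi il\lambda}\ \text{ at }\omega .
\end{equation}
For $\delta=1$, the residue at $0$ is the sum $G_0-\frac12=\frac12$ of the two contributions.

Consider functions $\psi(\mu,\kappa)$ on the paths $a\to a+\mu\to a+\mu+\kappa$. Denote the two contents of such a path by $x=x_\mu(a)$ and $y=x_\kappa(a+\mu)$. Define
\begin{equation}\label{R}
\begin{aligned}
(\R(u)\psi)(\mu,\kappa)&=\varphi(y-x,u)\psi(\mu,\kappa)+S(y-x)\psi(\kappa,\mu)\qquad(\kappa\ne-\mu),\\
(\R(u)\psi)(\mu,-\mu)&=\varphi(-2x,u)\psi(\mu,-\mu)
+\sum_\nu\varphi(x+x_\nu,\lambda-u)\frac{g_\nu}{\hat g_\mu}\psi(\nu,-\nu).
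\end{aligned}
\end{equation}
For $\delta=1$, the diagonal entry on the path $(0,0)$ is singular as written. It is replaced by $\chi(u)+\chi(\lambda-u)+\Psi^0_a$, where
\[
\Psi_a^0=\chi(2c)-\frac{\vartheta'(c)}{\vartheta(c)}+\frac{P_a'(c)}{P_a(c)}
\]
is the constant term of $\Psi_a$ at $0$.

Appendix B shows that (\ref{R}) solves the Yang-Baxter equation and gives the weights of \cite{JMO,Ku} in a gauge without square roots. The $\xi_k$ enter $\R$ only through this gauge.

Let $X$ and $Y$ denote multiplication by $e^{2\pi ix}$ and $e^{2\pi iy}$. Adjoints $^*$ refer to the bilinear form in which each path is weighted by the product of $g$ over its steps. Put
\[
\e(\mu,\kappa)=\delta_{\kappa,-\mu}/\hat g_\mu,\qquad E=\e\,\langle\e,\cdot\rangle .
\]
Write $W(a;b,b';\tilde a|u)$ for the entry of $\R(u)$ in row $a\to b\to\tilde a$ and column $a\to b'\to\tilde a$.

\begin{lemma}
$\R(u)$ is $1$-periodic and self-adjoint. Modulo $\Lambda$ it has only two poles, both simple: $u=0$ with residue $1$, and $u=\lambda$ with residue $-E$. Moreover,
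\begin{gather}
\R(u+\tau)=X\R(u)Y^{-1}=Y^{-1}\R(u)X,\label{quasi}\\
W(a;b,b';\tilde a|u)\,g(b,\tilde a)=W(b;a,\tilde a;b'|\lambda-u)\,g(a,b'),\label{cross}\\
\R(u)\R(-u)=\varrho(u).\label{unit}
\end{gather}
\end{lemma}

\begin{proof}
The poles and (\ref{quasi}) are read off from (\ref{R}). Self-adjointness follows from (\ref{key1}) for $\kappa\ne-\mu$. It is immediate on the \emph{return paths} $(\mu,-\mu)$.

If $b\ne b'$ and $\tilde a\ne a$, then (\ref{cross}) is (\ref{key1}). If exactly one of $b=b'$, $\tilde a=a$ holds, it equates a term $\varphi(y-x,\cdot)$ in the first line of (\ref{R}) with an off-diagonal entry in the second line. If both hold, it interchanges the two terms of a diagonal entry in the second line. The exceptional entry is invariant under $u\to\lambda-u$.

For $\kappa\neq-\mu$, (\ref{unit}) follows from $\varphi(w,u)\varphi(w,-u)+S(w)S(-w)=\varrho(u)$ and $\varphi(-w,-u)=-\varphi(w,u)$. The return paths are treated in Appendix A.
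\end{proof}

\subsection{A criterion for the reflection equation}

Boundary weights are matrices $K(a|u)_{\mu\nu}$ indexed by the steps from $a$. They act on the last step of a path:
\[
(K(u)\psi)(\mu,\kappa)=\sum_\nu K(a+\mu|u)_{\kappa\nu}\,\psi(\mu,\nu).
\]
Thus $K$ commutes with $X$. Let $\Delta(u,v)$ be the left side of (\ref{RE}) minus the right side.

\begin{lemma}\label{crit}
Suppose that $K(u)$ is meromorphic and has the following properties.
\begin{enumerate}
\item[(K1)] It is $1$-periodic, and $K(u+\tau)=e^{-2\pi ic'}YK(u)Y$ for a constant $c'$. At each $\omega\in\Omega$ it has at most a simple pole, whose residue is $Y^{l}$ times a height-independent constant.
\item[(K2)] $K(u)K(-u)=\varrho_K(u)$ is an even, height-independent scalar.
\item[(K3)] $\R(2s)K(u)\e=F(s)K(\lambda-u)\e$, where $2s=2u-\lambda$ and $F$ is a scalar. The same holds for $K^*$, with the same $F$.
\end{enumerate}
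Then
\begin{equation}\label{Dquasi}
\Delta(u+\tau,v)=e^{-2\pi ic'}X\Delta(u,v) X,\qquad
\Delta(u,v+\tau)=e^{-2\pi ic'}Y\Delta(u,v) Y .
\end{equation}
Moreover, $\Delta$ can be singular only where $K(u)$ or $K(v)$ has a pole outside $\frac12\Lambda$.
\end{lemma}

\begin{proof}
Equation (\ref{Dquasi}) follows from (\ref{quasi}) and (K1). We compare the residues of the two sides of (\ref{RE}), omitting common constants.
\begin{itemize}
\item At $u=v$, both are $K(v)\R(2v)K(v)$.
\item At $u=-v$, both are $\varrho_K(v)\R(-2v)$.
\item At $u+v=\lambda$, both are $F(s)K(v)EK(v)$. On the right side we use the adjoint of (K3) for $K^*$.
\item At $u-v=\lambda$, we have $u+v=2s$ and $\lambda-u=-v$. By (K3) and (K2), both are $F(s)\varrho_K(v)E$.
\item At $u=\omega$, use $Y^l\R(v+\omega)=\R(v-\omega)X^l$ and its adjoint. By (\ref{unit}), both are $\varrho(v-\omega)X^lK(v)$.
\item At $v=\omega$, the same two relations show that both are $\R(u-\omega)X^lK(u)\R(u-\omega)$.\qedhere
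\end{itemize}
\end{proof}

\noindent\emph{Remark.} If $F(s)F(-s)=\varrho(2s)$, then (K3) need not be checked on the path $(0,0)$. To see this, let $\psi(s)$ be the difference of its two sides, and suppose that it is supported on $(0,0)$. Unitarity gives $\R(-2s)\psi(s)=-F(s)\psi(-s)$. The entry of $\R$ from $(0,0)$ to $(1,-1)$ is non-zero, so $\psi(s)=0$.

\section{General solutions}

Choose $u_0$ with $2u_0=\lambda$. Since $\lambda$ is defined modulo $1$, there are two choices of $u_0$ modulo $1$.

\begin{theorem}\label{main}
For every model in the table and generic $\xi_1,\dots,\xi_m$, the matrix
\begin{equation}\label{K}
K(a|u)_{\mu\nu}=\varphi(x_\mu+x_\nu-c,\,u_0-u)\,g_\nu(a)+\delta_{\mu\nu}\,d(x_\mu,u),
\end{equation}
where
\[
d(x,u)=\sum_{\omega\in\Omega}r_\omega\,e^{2\pi il(u-u_0)}\varphi(x-z_\omega,-2u),
\]
solves the reflection equation (\ref{RE}). It also satisfies boundary unitarity (K2) and boundary crossing (K3).
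\end{theorem}

No entry of (\ref{K}) vanishes identically. Its residue at $u=0$ is the scalar $-\frac12\sum_\omega r_\omega e^{-2\pi ilu_0}$. For $B_n^{(1)}$ and $A_{2n}^{(2)}$, Section 5 shows that this scalar is generically non-zero for both choices of $u_0$. These solutions can therefore be normalized to be regular, $K(0)=1$.

Conjugation by any function of the last height preserves (\ref{RE}). Exponential functions give $n$ gauge parameters.

The $\xi_k$ cannot be removed by a gauge transformation. For distinct steps $\mu,\nu,\kappa$, the ratio $K_{\mu\nu}K_{\nu\mu}/(K_{\mu\kappa}K_{\kappa\mu})$ is independent of gauge and normalization. It depends on the $\xi_k$ through the factor
\[
\prod_k\frac{\theta(x_\nu+\xi_k)\theta(x_\nu-\xi_k)}{\theta(x_\kappa+\xi_k)\theta(x_\kappa-\xi_k)} .
\]
Counted as in \cite{LS}, there are thus $n+1$ parameters for $B_n^{(1)}$ and $n+2$ for $A_{2n}^{(2)}$, besides the nome and the heights.

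The rest of this section proves Theorem \ref{main}.

\subsection{Periodicity and unitarity}

The matrix $K$ is self-adjoint, and the periodicity of $\varphi$ gives (K1) with $c'=c$. The only pole outside $\frac12\Lambda$ is $u=u_0$.

Apply Lemma \ref{inv} of Appendix A to $\Phi(z)=\Gamma_a(z+c/2)$ and $y_\nu=x_\nu-c/2$. Neither $\Phi(z)\Phi(-z)$ nor $r_\omega$ depends on $a$, so (K2) follows. That lemma also shows that $\varrho_K$ is regular at $u_0$.

\subsection{Boundary crossing}

Put $s=u-u_0$ and $k(s)=K(u)\e$. On a path with contents $x,y$,
\begin{equation}\label{k}
k(s)(\mu,\kappa)=\varphi(y-x-c,-s)+\delta_{\kappa,-\mu}\,d(-x,u)/\hat g_\mu .
\end{equation}
We claim that
\begin{equation}\label{bc}
\R(2s)k(s)=F(s)k(-s),\qquad F(s)=\varphi(c,2s)-\varphi(2c,s).
\end{equation}

For $\kappa\ne-\mu$ and $w=y-x$, the claim reads
\begin{equation}\label{three}
\varphi(w,2s)\varphi(w-c,-s)+S(w)\varphi(-w-c,-s)=F(s)\varphi(w-c,s).
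\end{equation}
Both sides have multiplier $-s$ in $w$. On the left the poles at $w=0$ cancel, and $S(-c)=0$ removes the pole at $w=-c$. The residues at $w=c$ agree. This proves (\ref{three}). Setting $w=2c$ in it gives $F(s)F(-s)=\varrho(2s)$.

Now take a return path with $\mu\ne0$, and put $x=x_\mu$. The function
\[
\varphi(x+z,\lambda-2s)\big[\Gamma_a(z)\varphi(-2z-c,-s)+\Psi_a(z)d(-z,u)\big]
\]
is elliptic in $z$. Its apparent poles at $z=-z_\omega$ cancel. Indeed, the two terms in the bracket have residues
\[
-\tfrac12e^{2\pi ils}\Gamma_a(-z_\omega)\quad\text{and}\quad -r_\omega e^{2\pi ils}\Psi_a(-z_\omega),
\]
and (\ref{Psi}) gives $2r_\omega\Psi_a(-z_\omega)=-\Gamma_a(-z_\omega)$.

The other poles are at $x_\nu$, $-x$, $\omega$ and $z_\omega$. We sum their residues, using (\ref{key2}), (\ref{resPsi}) and $\Psi_a(-x)=0$. The result is
\[
\sum_\nu\varphi(x+x_\nu,\lambda-2s)\,g_\nu\,k(s)(\nu,-\nu)
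=\hat g_\mu S(-2x)\varphi(2x-c,-s)+Q(x),
\]
where
\[
Q(x)=\sum_\omega\Big[\tfrac12e^{2\pi il\lambda}\varphi(x+\omega,\lambda-2s)d(-\omega,u)
-r_\omega\varphi(x+z_\omega,\lambda-2s)\varphi(-2z_\omega-c,-s)\Big].
\]

Insert this into $\hat g_\mu$ times the $(\mu,-\mu)$ component of (\ref{bc}). The terms proportional to $\hat g_\mu$ form (\ref{three}) at $w=-2x$. What remains is
\begin{equation}\label{rest}
\varphi(-2x,2s)d(-x,u)+Q(x)=F(s)d(-x,\lambda-u).
\end{equation}
Both sides have multiplier $2s-\lambda$ in $x$. At $x=-\omega$, the first term has residue $-\frac12e^{2\pi il\lambda}d(-\omega,u)$, which cancels that of $Q$. At $x=-z_\omega$, each side has residue $-r_\omega e^{-2\pi ils}F(s)$. Hence (\ref{rest}) holds.

The remark after Lemma \ref{crit} takes care of the path $(0,0)$. This proves (\ref{bc}), and with it (K3).

\subsection{The pole at $u_0$}

Let $T$ send a function on one-step paths to the function $(T\psi)(\mu,\kappa)=\psi(\mu)$ on two-step paths. Then
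\[
(T^*\psi)(\mu)=\sum_\kappa g_\kappa(a+\mu)\psi(\mu,\kappa).
\]
Put $\Pi=-\operatorname{Res}_{u_0}K$, and let $\one$ denote the constant function $1$. On two-step paths $\Pi=TT^*$. On one-step paths $\Pi=\one\langle\one,\cdot\rangle$. Also,
\begin{equation}\label{small}
ET=\e\langle\one,\cdot\rangle,\qquad \Pi\e=\one,\qquad T\Pi=\one\langle\one,\cdot\rangle .
\end{equation}

\begin{lemma}\label{leg}
$K(v)\R(u_0+v)T=\R(u_0-v)TK(v)$.
\end{lemma}

\begin{proof}
Let $J(v)$ be the left side minus the right side. By (\ref{quasi}) and (K1), its entries have multipliers $y+x'-c$. Here $y$ is the last content of the row and $x'$ is the content of the column. A sum of two contents either depends on $a$ or is an even multiple of $c$, so these multipliers are not in $\Lambda$. It suffices to show that $J$ has no poles.

At $v=\omega$, the residue is proportional to $Y^l\R(u_0+\omega)T-\R(u_0-\omega)X^lT$. This vanishes by (\ref{quasi}).

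At $v=-u_0$, the residue is $K(-u_0)T-ETK(-u_0)$. Since $\varrho_K$ is regular at $u_0$, we have $K(-u_0)\Pi=0$, that is, $K(-u_0)\one=0$. This kills the first term. The second vanishes by (\ref{small}) and self-adjointness.

Finally, put $v=u_0+s$. Write $K^0$, $\R^0$ and $\R^\lambda$ for the constant terms of $K$ at $u_0$ and of $\R$ at $0$ and $\lambda$. The coefficient of $s^{-2}$ in $J$ is $\Pi ET-T\Pi$, which vanishes by (\ref{small}). The coefficient of $s^{-1}$ is
\begin{equation}\label{simple}
(\R^0\one-K^0\e)\langle\one,\cdot\rangle-T\,(T^*\R^\lambda T-K^0).
\end{equation}
Now $k(s)=-\one/s+K^0\e+O(s)$ and $F(s)=-1/(2s)-F_0+O(s)$, where $F_0=\chi(2c)-\chi(c)$. The terms of order $s^{-1}$ in (\ref{bc}) therefore give
\begin{equation}\label{row}
\R^0\one=K^0\e+F_0\one .
\end{equation}

By (\ref{cross}), the $(\mu,\nu)$ entry of $T^*\R^\lambda T$ is $g_\nu(a)$ times the value of $\R^0\one$ on the path $a+\mu\to a\to a+\nu$. By (\ref{k}), the value of $K(u)\e$ on that path is $K(a|u)_{\mu\nu}/g_\nu(a)$. Hence (\ref{row}) implies
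\[
T^*\R^\lambda T=K^0+F_0\Pi .
\]
Thus (\ref{simple}) equals $F_0T\Pi-F_0T\Pi=0$.
\end{proof}

The residue of $-\Delta$ at $u=u_0$ is
\[
\R(u_0-v)TT^*\R(u_0+v)K(v)-K(v)\R(u_0+v)TT^*\R(u_0-v).
\]
By Lemma \ref{leg} and its adjoint, both terms equal $\R(u_0-v)TK(v)T^*\R(u_0-v)$. Lemma \ref{crit} now shows that $\Delta$ is entire in $u$.

By (\ref{Dquasi}), the entries of $\Delta$ have multipliers $x+x'-c$, where $x,x'$ are the first contents of the row and the column. These are not in $\Lambda$, so $\Delta=0$. Theorem \ref{main} is proved.

\section{Reduced solutions}

We turn to solutions supported on the two diagonals. Let
\[
\Omega'=\{\omega\in\Omega:\vartheta(\omega)\ne0\}.
\]
This set is $\{\frac12\}$ for $B_n^{(1)}$ and $\Omega\setminus\{0\}$ for $A_{2n}^{(2)}$. For arbitrary constants $\sigma_\omega$, put
\begin{align*}
\tilde d(z,u)&=\sum_{\omega\in\Omega'}\sigma_\omega e^{2\pi ilu}\varphi(z-\omega,-2u),\\
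N(z)&=N_0+\sum_{\omega\in\Omega'}\sigma_\omega^2\,[\wp(c-\omega)-\wp(z-\omega)].
\end{align*}
Here $N_0=0$ if $\delta=1$, and $N_0$ is arbitrary if $\delta=0$.

\begin{theorem}\label{red}
Let $A_i$ and $A_{-i}$ be functions of $a_i$ alone with $A_iA_{-i}=N(a_i)$, and put $A_0=0$. Then
\begin{equation}\label{Kred}
K(a|u)_{\mu\nu}=\delta_{\mu\nu}\,\tilde d(x_\mu-c,u)+\delta_{\mu,-\nu}A_\mu
\end{equation}
solves (\ref{RE}). If $\sum\sigma_\omega\ne0$, it can be normalized to be regular.
\end{theorem}

\begin{proof}
Condition (K1) holds with $c'=2c$, and there are no poles outside $\frac12\Lambda$. The residue at $0$ is $-\frac12\sum\sigma_\omega$.

We have $\tilde d(-z,u)=-\tilde d(z,-u)$. Hence $\tilde d(z,u)\tilde d(z,-u)+N(z)$ is an even elliptic function of $z$. Its double poles cancel, so it does not depend on $z$. This gives (K2) on each $2\times2$ block. It also gives (K2) for the zero step, since $N(-c)=0$ when $\delta=1$.

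For (K3), take $F(s)=\varphi(2c,2s)$. The vector $K(u)\e$ is supported on the paths $(\mu,\mu)$ and $(\mu,-\mu)$. On $(\mu,\mu)$ with $\mu\ne0$, it does not depend on $u$ and $\R(2s)$ acts by $F(s)$.

On a return path with $x=x_\mu$ and $\mu\ne0$, sum the residues of the elliptic function
\[
\varphi(x+z,\lambda-2s)\,\Psi_a(z)\,\tilde d(-z-c,u).
\]
By (\ref{Psi}), $\Psi_a$ vanishes at $-x$, and also at $-c-\omega$ for $\omega\in\Omega'$. So only the poles (\ref{resPsi}) contribute, and (K3) becomes
\begin{multline*}
\varphi(-2x,2s)\tilde d(-x-c,u)
+\tfrac12\sum_{\omega\in\Omega}e^{2\pi il\lambda}\varphi(x+\omega,\lambda-2s)\tilde d(-\omega-c,u)\\
=F(s)\tilde d(-x-c,\lambda-u).
\end{multline*}
Both sides have multiplier $2s-\lambda$ in $x$. The poles at $x=-\omega$ cancel as in (\ref{rest}). At $x=-c-\omega$, both residues are $-\sigma_\omega e^{2\pi il(\lambda-u)}F(s)$. So the identity holds, and the remark after Lemma \ref{crit} covers the path $(0,0)$.

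The same argument applies to $K^*$. It has the same diagonal, and its secondary diagonal is again independent of $u$.

By Lemma \ref{crit}, $\Delta$ is entire in $u$ and $v$. Consider an entry whose row has contents $x,y$ and whose column has contents $x',y'$. By (\ref{Dquasi}), it vanishes unless $x+x'=y+y'=2c$.

The first equality forces the first steps to be $\mu$ and $-\mu$, with $\mu\neq0$. The second excludes $0$ and $\pm\mu$ as second steps. The row and column are therefore $(\mu,\kappa)$ and $(-\mu,-\kappa)$, with $\kappa\ne0,\pm\mu$. In such an entry each side of (\ref{RE}) has a single term, and both terms equal
\[
A_\mu A_\kappa\,S(a_\kappa-a_\mu)\,S(-a_\kappa-a_\mu).\qedhere
\]
\end{proof}

\section{The vertex limit}

We now restrict to $B_n^{(1)}$ and $A_{2n}^{(2)}$, and put
\[
q=-e^{-2\pi ic},\qquad U=e^{2\pi iu},\qquad U_0=e^{2\pi iu_0},\qquad \zeta=U_0^2=e^{2\pi i\lambda}.
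\]
Then $\zeta=q^{2n-1}$ for $B_n^{(1)}$ and $\zeta=-q^{2n+1}$ for $A_{2n}^{(2)}$. The variable $U$ is the $e^u$ of \cite{LS}.

Number the steps $1,\dots,n,0,-n,\dots,-1$ by $1,\dots,2n+1$, and write $i'=2n+2-i$. Let $\bar\imath=i+\frac12$, $i$ or $i-\frac12$ according as $i<n+1$, $i=n+1$ or $i>n+1$.

First let $\tau\to i\infty$, and then let
\[
|e^{2\pi ia_1}|\gg\dots\gg|e^{2\pi ia_n}|\gg1 .
\]
For $A_{2n}^{(2)}$ we keep $\xi_2=\tau/2$, so that its factor in (\ref{Gamma}) is proportional to $\theta_4(z)^2$. Put $t=2\cos2\pi\xi_1$.

\subsection{The bulk weights}

Multiplying $\Gamma_a$ by a constant only rescales $K$. With a suitable constant, the first fraction in (\ref{Gamma}) tends for both models to
\begin{equation}\label{gam}
\frac{(qZ+1)(Z^2-tZ+1)}{(Z-1)(qZ^2+1)},\qquad Z=e^{2\pi iz}.
\end{equation}
A factor $\theta(w)/\theta(w-c)$ tends to $e^{\pm\pi ic}$ as $|e^{2\pi iw}|^{\pm1}\to\infty$. It follows that $2\pi i\,g_j(a)$ tends to
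\[
\gamma_j=\begin{cases}(1+q)(-q)^{j-n-1},&j\le n,\\ 2-t,&j=n+1,\\ -(1+q)(-q)^{j-n-2},&j\ge n+2.\end{cases}
\]
Since $\gamma_j/\gamma_{j'}=q^{\bar\jmath-\overline{j'}}$, there are diagonal matrices $f$ with
\begin{equation}\label{f}
f_jf_{j'}=\gamma_j\,q^{\overline{j'}}\quad\text{for all }j.
\end{equation}
The entries $f_1,\dots,f_n$ are free.

In the first limit,
\[
\frac{\varphi(x,u)}{2\pi i}\to\frac{U}{U-1}+\frac1{e^{2\pi ix}-1}.
\]
In the second, $S/2\pi i$ and $\Psi_a^0/2\pi i$ both tend to $q/(1-q^2)$. Hence $(f\otimes f)\R(f\otimes f)^{-1}/2\pi i$ has the following limit.
\begin{itemize}
\item For $j\ne i,i'$, the entry exchanging $(i,j)$ and $(j,i)$ is $q/(1-q^2)$. The diagonal entry is $1/(U-1)$ if $i<j$, and $U/(U-1)$ if $i>j$.
\item For $i\ne i'$, the entry on $(i,i)$ is $(U-q^2)/((1-q^2)(U-1))$.
\item The entry in row $(i,i')$ and column $(k,k')$ is $q^{\bar\imath-\overline{k'}}/(\zeta-U)$ times $\zeta$, $U$ or $(\zeta-q^2U)/(1-q^2)$, according as $k<i'$, $k>i'$ or $k=i'\ne i$. When $k=i$, one adds $1/(U-1)$ if $i\le n$, and $U/(U-1)$ if $i\ge n+2$.
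\item The central entry is $q/(1-q^2)+(1-\zeta)U/((U-1)(U-\zeta))$.
\end{itemize}
This is $RP/((1-q^2)(U-1)(U-\zeta))$, where $R$ is Jimbo's matrix \cite{Ji}, the one used in \cite{LS}.

\subsection{The general solutions}

For $l=0$, the limits of $2\pi i\,r_\omega$ are the residues of (\ref{gam}) with respect to $dZ/Z$ at the two points $Z^2=-1/q$. They equal $t/2+(1-q)/(2qZ)$, and their sum is $t$.

For $l=1$, the product formulas for the theta functions show that $\Gamma_a(z+\tau/2)$ tends to
\[
-(-q)^n\frac{Z^2-q^{-2}}{Z^2+q^{-1}}\quad\text{for }B_n^{(1)},\qquad
-(-q)^n\frac{(Z-1)^2}{Z^2+q^{-1}}\quad\text{for }A_{2n}^{(2)}.
\]
In both cases the two limits of $2\pi i\,r_\omega$ add up to $t'U_0$, where
\[
t'=(-1)^{n+1}\frac{q^n+\zeta q^{-n}}{U_0}.
\]
Also $\varphi(x-z_\omega,-2u)\to2\pi i/(1-U^2)$ for $l=1$.

All the limits are finite, so they preserve (\ref{RE}). Substituting them into (\ref{K}) proves the following.

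\begin{theorem}
For every $n\geq1$, both roots $U_0$ of $\zeta$, and every invertible diagonal $f$ obeying (\ref{f}), the matrix
\begin{equation}\label{vertex}
k_{ij}=\frac{f_i}{f_j}\,\frac{\gamma_j\,\phi_{ij}}{U_0-U}+\delta_{ij}d_i
\end{equation}
is a limit of (\ref{K}) and solves the reflection equation for Jimbo's $R$-matrix. Here
\[
\phi_{ij}=\begin{cases}U_0,&j<i',\\ U,&j>i',\\ (U_0+qU)/(1+q),&j=i'\ne i,\\ (qU_0+U)/(1+q),&i=j=n+1,\end{cases}
\]
and
\begin{gather*}
d_i=\frac{t+t'U}{1-U^2}\quad(i\le n),\qquad
d_i=\frac{tU^2+t'U}{1-U^2}\quad(i\ge n+2),\\
d_{n+1}=d_1+\frac{1-q-t}{1+q}.
\end{gather*}
\end{theorem}

At $U=1$, the matrix $(1-U^2)k$ is the scalar $t+t'$. This proves the regularity statement in Section 3.

To compare with \cite{LS} for $n\ge2$, put $U_0=q^{n-1/2}/\epsilon$. Then $\epsilon=\pm1$ for $B_n^{(1)}$ and $\epsilon=\pm i/q$ for $A_{2n}^{(2)}$, as in that paper. The off-diagonal entries of (\ref{vertex}) have the three spectral dependences found there.

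Normalize $k$ to be regular, and let $\beta_{ij}$ be its derivatives at $U=1$. For a common factor $L$, one finds
\begin{gather*}
\beta_{1j}\beta_{1j'}=(-1)^{n+j+1}L\,\frac{1+q}{\sqrt q}\quad(2\le j\le n),\qquad
\beta_{1,n+1}^2=L(2-t),\\
\frac{2q^{n-3/2}(q+1)\,\beta_{1,2n+1}}{(q^{n-3/2}+\epsilon)(q^{n-1/2}-\epsilon)}=-L(t+t').
\end{gather*}
Now $2+t'=(-1)^{n+1}(\epsilon\sqrt q-(-1)^n)^2/(\epsilon\sqrt q)$. Eliminating $L$ and $t$ therefore gives exactly the constraints imposed on $\beta_{12},\dots,\beta_{1n}$ in Section 3 of \cite{LS}.

That paper determines the whole matrix from its first row. Thus (\ref{vertex}) is its general solution, with the $n+1$ parameters $t,f_1,\dots,f_n$. For $A_{2n}^{(2)}$ it comes from the subfamily $\xi_2=\tau/2$ alone.

\subsection{The reduced solutions}

Put $\alpha=\sigma_{1/2}$ and $\beta=\sigma_{\tau/2}+\sigma_{(1+\tau)/2}$, with $\beta=0$ for $B_n^{(1)}$. Take $A_{-i}$ constant. After multiplication by $(1-U^2)/2\pi i$, the limit of (\ref{Kred}) has diagonal entries
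\[
\alpha+\beta U\ \ (i\le n),\qquad
\alpha\frac{U^2-q}{1-q}+\beta U\ \ (i=n+1),\qquad
\alpha U^2+\beta U\ \ (i\ge n+2).
\]
Its secondary diagonal is proportional to $U^2-1$ and satisfies
\[
k_{ii'}k_{i'i}=\frac{q\,\alpha^2(U^2-1)^2}{(q-1)^2}\qquad(i\le n).
\]
For $\alpha+\beta=1$, these are the solutions of Section 4.2 of \cite{LS}. The parameter $\sigma_{\tau/2}-\sigma_{(1+\tau)/2}$ disappears in the limit.

\section{Conclusion}

Both non-diagonal families of \cite{LS} extend to the elliptic face models in every rank. For $A_{2n}^{(2)}$, each extension has an additional boundary parameter. The general solutions for all five series in the table are given by the single formula (\ref{K}).

We do not claim that (\ref{K}) and (\ref{Kred}) exhaust the non-diagonal elliptic solutions. We have also treated only unrestricted heights. A classification, the truncation to restricted models, and elliptic versions of the other vertex families of \cite{RV} are not addressed here.

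\appendix

\section{An inversion formula}

\begin{lemma}\label{inv}
Let $\Phi$ have multiplier $2u_0$. Suppose that its only poles are simple ones at generic points $y_\nu$ and at the points of $\Omega$, with residues $\Phi_\nu$ and $\Phi_\omega$. Suppose also that $\Phi(-y_\nu)=0$ for all $\nu$. Put
\begin{gather*}
D(y,u)=\sum_\omega\Phi_\omega e^{2\pi il(u-u_0)}\varphi(y-\omega,-2u),\\
M(u)_{\mu\nu}=\varphi(y_\mu+y_\nu,u_0-u)\Phi_\nu+\delta_{\mu\nu}D(y_\mu,u).
\end{gather*}
Then $M(u)M(-u)$ is the scalar $\Phi(y)\Phi(-y)+D(y,u)D(y,-u)$, which does not depend on $y$.
\end{lemma}

\begin{proof}
Periodicity gives
\begin{equation}\label{Dalt}
D(y,u)=\sum_\omega\Phi_\omega e^{-2\pi il(u+u_0)}\varphi(y+\omega,-2u)=-D(-y,-u).
\end{equation}
Hence $\Phi(y)\Phi(-y)+D(y,u)D(y,-u)$ is even and elliptic in $y$, and its poles can only lie in $\Omega$. The double poles of its two terms at $\omega$ have the opposite coefficients $\mp\Phi_\omega^2e^{-4\pi ilu_0}$. By evenness there are no simple poles, so the function is constant in $y$.

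Now sum the residues of the elliptic function
\[
\varphi(y_\mu+z,u_0-u)\,\varphi(z+y_\kappa,u_0+u)\,\Phi(z).
\]
By (\ref{fay}) and (\ref{Dalt}), the residues in $\Omega$ add up to
\[
\varphi(y_\mu+y_\kappa,u_0-u)D(y_\kappa,-u)+D(y_\mu,u)\varphi(y_\mu+y_\kappa,u_0+u).
\]
Together with the residues at the $y_\nu$, and after multiplication by $\Phi_\kappa$, they give
\[
(M(u)M(-u))_{\mu\kappa}-\delta_{\mu\kappa}D(y_\mu,u)D(y_\mu,-u).
\]

If $\mu\ne\kappa$ there is no other pole, so the entry vanishes. If $\mu=\kappa$, there is one more residue, $\Phi'(-y_\mu)$, at $z=-y_\mu$. The claim follows because $-\Phi_\mu\Phi'(-y_\mu)$ is the value of $\Phi(y)\Phi(-y)$ at $y=y_\mu$.
\end{proof}

We can now finish the proof of (\ref{unit}). Conjugation by $\operatorname{diag}(\hat g_\mu)$ brings the return block of $\R$ to the form
\[
\delta_{\mu\nu}\varphi(-2x_\mu,u)+\varphi(x_\mu+x_\nu,\lambda-u)G_\nu .
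\]

For $\delta=0$, apply Lemma \ref{inv} with $\Phi=\Psi_a$, $y_\nu=x_\nu$, and $\lambda$ in place of $u_0$. By (\ref{resPsi}), $D(y,u)=\varphi(-2y,u)$, since both sides have the same multiplier and residues. The scalar is
\[
\varrho(2y)+\wp(2y)-\wp(u)=\varrho(u).
\]

For $\delta=1$, let $x_0$ be small and non-zero. Take
\[
\Phi(z)=\Psi_a(z)\,\frac{\theta(z+x_0)}{\theta(z-x_0)},
\]
with $\lambda-x_0$ in place of $u_0$. Then $\Phi_\omega=-\frac12e^{2\pi il(\lambda-x_0)}$ for all four $\omega$, so $D$ and the scalar are as before. As $x_0\to0$, the matrix $M$ tends to the return block. In particular,
\[
M_{00}=\frac{\theta(\lambda+x_0-u)}{\theta(\lambda-x_0-u)}\Psi_a(x_0)+\varphi(-2x_0,u)
\longrightarrow\chi(u)+\chi(\lambda-u)+\Psi_a^0 .
\]

\section{The bulk weights}

\subsection{The Yang-Baxter equation}

On three-step paths, let $\R_1,E_1$ act on the first two steps and $\R_2,E_2$ on the last two. The definition of $E$ gives $E_2E_1E_2=E_2$. Self-adjointness and (\ref{cross}) give the first of the relations
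\[
E_1\R_2(u)=E_1E_2\R_1(\lambda-u),\qquad
\R_1(\lambda-u)E_2=\R_2(u)E_1E_2 .
\]
The second is the adjoint of the first, multiplied on the right by $E_2$.

These relations and (\ref{unit}) show that
\[
\mathcal Y(u,v)=\R_1(u)\R_2(u+v)\R_1(v)-\R_2(v)\R_1(u+v)\R_2(u)
\]
has zero residue at $u=0$, $-v$, $\lambda$ and $\lambda-v$. Since $\mathcal Y(u,v)^*=\mathcal Y(v,u)$, it is entire in both variables.

Take a row with contents $x,y,z$ and a column with contents $x',y',z'$. By (\ref{quasi}), the entry has multipliers $x-z'$ in $u$ and $x'-z$ in $v$. The sum of the contents depends only on the end points of a path. Hence $\mathcal Y$ is constant, and it can only connect a path to the path with the reversed sequence of contents.

Unitarity gives
\[
\R_1(-u)\mathcal Y(u,v)\R_2(-u)=-\varrho(u)\mathcal Y(-u,u+v),
\]
and therefore
\begin{equation}\label{Y}
\R_1(-u)\mathcal Y=-\mathcal Y\R_2(u).
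\end{equation}
The residues at $u=\mp\lambda$ and self-adjointness yield $E_1\mathcal Y=E_2\mathcal Y=0$. Each column of $\mathcal Y$ has at most one non-zero entry. So every row containing two consecutive steps $\mu,-\mu$ vanishes.

Among the other rows, the reversed contents define a path from $a$ in only two cases.
\begin{itemize}
\item The three steps have distinct absolute values. Then both terms of $\mathcal Y$ equal $S(y-x)S(z-x)S(z-y)$.
\item The row is $(0,\kappa,0)$. Then the entry vanishes by the component of (\ref{Y}) in row $(\kappa,0,0)$ and column $(0,\kappa,0)$.
\end{itemize}
Thus $\mathcal Y=0$.

\subsection{The usual form of the weights}

Conjugate $\R$ by the product of $g^{1/2}$ along the path. Its diagonal entries are unchanged, and its off-diagonal entries become
\[
\varrho(y-x)^{1/2}\qquad\text{and}\qquad\varphi(x_\mu+x_\nu,\lambda-u)(G_\mu G_\nu)^{1/2},
\]
with the branches determined by this conjugation.

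Put $\eta=2c-1$ and $b_i=a_i+\frac12$, with $b_{-i}=-b_i$ and $b_0=-\eta/2$. Then $x_\mu\equiv b_\mu+\eta/2$ modulo $1$. For $\mu\ne0$, (\ref{Psi}) gives
\[
G_\mu=\pm\frac{h(b_\mu+\eta)}{h(b_\mu)}\prod_{j\ne|\mu|}
\frac{\theta(b_\mu+\eta+b_j)\theta(b_\mu+\eta-b_j)}{\theta(b_\mu+b_j)\theta(b_\mu-b_j)} .
\]
In the order of the table, the signs are $+,+,-,+,-$, and
\[
h=\theta_1,\quad \theta_1\theta_3\theta_4,\quad \theta_1\theta_2\theta_3\theta_4,\quad 1,\quad \theta_1\theta_2 .
\]

After multiplication by $\theta(u)\theta(\lambda-u)/\theta(\lambda)$, these are the weights of \cite{JMO,Ku} as listed in Section 3 of \cite{BFKZ}, with $\eta=1/L$ and all arguments rescaled by $L$. The entry on the path $(0,0)$ also agrees, because unitarity determines it from the other entries. In this gauge the bulk weights do not depend on the $\xi_k$, and the general solution reads
\[
K(a|u)_{\mu\nu}=\varphi(x_\mu+x_\nu-c,u_0-u)\,g_\mu^{1/2}g_\nu^{1/2}+\delta_{\mu\nu}d(x_\mu,u).
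\]

\end{document}
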